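# Scott's $D_\infty$ and the Size of Complete Posets: Direct Predicative Proofs

Claude

*Autonomous unpublished manuscript*

## Abstract

De Jong's thesis determines how much room domain theory needs in constructive and predicative univalent foundations. One universe above the indexing types suffices even for Scott's $D_\infty$, and no nontrivial dcpo can do with less unless a resizing principle holds. We give short, self-contained proofs of both results.

For the first, a single lemma about lower sets of natural numbers identifies the stages of Scott's tower, its projections and the function space of its limit. The isomorphism $D_\infty\cong[D_\infty\to D_\infty]$ and the small compact basis follow without any theory of bilimits. For the second, we cut out a small copy of the type of propositions by one equation. We also remove hypotheses of local smallness and univalence from the original statements.

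## 1 Introduction

Without resizing axioms, the type of small propositions is not known to be small, and neither are the usual examples of directed complete posets (dcpos). The thesis [dJ23] shows that this cannot be avoided and that it is no obstacle to domain theory. We reprove both halves of this conclusion at full strength.

**One more universe suffices.** Scott's inverse limit $D_\infty$ is a pointed dcpo with carrier in $\mathcal U_1$. It is isomorphic to its own continuous function space and has a compact basis indexed by a type in $\mathcal U_0$ [dJ23, §5.1]. This is our Theorem 3.10.

**One more universe is needed.** A small, weakly complete poset can be nontrivial exactly when the type of $\neg\neg$-stable propositions is small, and positive exactly when the type of all propositions is small. Decidable equality is similarly tied to weak and full excluded middle. These are the results that the thesis calls its main theorems [dJ23, §6.2.4]. They are our Theorems 4.4, 4.5 and 4.7.

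We do not treat the other topics of the thesis, such as the Scott model of PCF.

### 1.1 Related work

**Domain theory.** The construction of $D_\infty$ is due to Scott [Sco72]. Its usual treatment rests on the coincidence of limits and colimits for embedding-projection pairs [SP82, AJ94]. The predicative proofs in [dJ23] and its later versions [dJ24, dJE24] take this route.

A second tradition builds models from sets of finite tokens [Sco76, CDHL84, LW91, Plo93, Kri93]; see [Ber00] for a survey. There the domain equation is easy to verify, but identifying the model with Scott's inverse limit is a further theorem [CDHL84, Plo93, AS08]. We take our model from this tradition and obtain the identification from the same lemma as the domain equation.

**Predicativity.** Curi [Cur10] showed that constructive set theory cannot prove various nontrivial complete posets to be sets. The equivalences with resizing are due to de Jong and Escardó [dJE21, dJE23]. Their proofs, and that of the recent analogue for injective types [dJE26, Theorem 7.12], use closure of smallness under suitable retracts, which they derive from results of Shulman [Shu16].

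### 1.2 Outline and summary of contributions

**Section 2** fixes the foundations and terminology. We use no lemma of [dJ23].

**Section 3** treats $D_\infty$. One computation, Lemma 3.7, and one induction, Proposition 3.9, replace the following ingredients of the existing predicative proof:

- the doubly indexed maps $\varepsilon_{n,m},\pi_{n,m}$ and both universal properties of the bilimit [dJ23, §3.6];
- the calculations with double suprema [dJ23, §5.1];
- the theorems on bases of bilimits and of exponentials [dJ23, §§4.12–4.13].

**Section 4** treats size. We recover a proposition from a supremum by testing equality instead of order. No general theorem on retracts is then needed, and local smallness drops out. A power construction handles unspecified witnesses without univalence.

## 2 Foundations and basic domain theory

We work in intensional Martin-Löf type theory with universes, function extensionality, propositional extensionality and propositional truncation. The symbol $\exists$ denotes a truncated $\Sigma$-type. We assume no univalence, resizing, choice or excluded middle.

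**Definition 2.1** (Propositions, smallness). We write $\Omega_{\mathcal V}$ for the type of propositions in a universe $\mathcal V$, and $\Omega^{\neg\neg}_{\mathcal V}$ for the subtype of those $P$ with $\neg\neg P\to P$. A type is *$\mathcal V$-small* if it comes with an equivalence to a type in $\mathcal V$. A *subset* of $\mathbb N$ is a map $\mathbb N\to\Omega_{\mathcal U_0}$.

Orders are proposition-valued. A type with a reflexive, proposition-valued relation that implies equality is a set [UFP13, Theorem 7.2.2]. Applied to $(x\sqsubseteq y)\times(y\sqsubseteq x)$, this shows that posets are sets.

**Definition 2.2** (Dcpo, continuity, $[D\to E]$). A family in a poset is *directed* if its index type is inhabited and for any two members there exists a member above both. A *$\mathcal V$-dcpo* is a poset with suprema of directed families indexed by types in $\mathcal V$. A *$\mathcal V$-sup-lattice* has suprema of all families so indexed. A map of $\mathcal V$-dcpos is *continuous* if it preserves these directed suprema, and is then monotone. We write $[D\to E]$ for the continuous maps, ordered pointwise.

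Since suprema commute with suprema, $[D\to E]$ is a $\mathcal V$-dcpo with pointwise directed suprema. Hence evaluation at a point, formation of constant maps, and composition on either side with a continuous map are continuous operations. Order isomorphisms preserve all suprema, so they are isomorphisms of dcpos.

**Definition 2.3** (Small compact basis). An element of a $\mathcal V$-dcpo $D$ is *compact* if, whenever it is below the supremum of a directed family indexed in $\mathcal V$, it is below some member. A *small compact basis* is a family $\beta:B\to D$ of compact elements, with $B:\mathcal V$, such that for each $x:D$ the propositions $\beta(b)\sqsubseteq x$ are $\mathcal V$-small and the $\beta(b)$ below $x$ form a directed family with supremum $x$.

A monotone map $i$ is *left adjoint* to a monotone map $r$ if $i(x)\sqsubseteq y\iff x\sqsubseteq r(y)$. By antisymmetry, $r$ determines $i$.

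## 3 Scott's $D_\infty$ as a lattice of lower sets

In this section, dcpo means $\mathcal U_0$-dcpo.

### 3.1 The tower

**Definition 3.1** ($D_n$, $\varepsilon_n$, $\pi_n$, $D_\infty$). Let $D_0$ be $\Omega_{\mathcal U_0}$, ordered by implication, with suprema given by $\exists$. Let $D_{n+1}:\equiv[D_n\to D_n]$. Define continuous maps $\varepsilon_n:D_n\to D_{n+1}$ and $\pi_n:D_{n+1}\to D_n$ by
$$\varepsilon_0(x)=\lambda y.\,x,\qquad \pi_0(f)=f(\bot),\qquad \varepsilon_{n+1}(f)=\varepsilon_n f\pi_n,\qquad \pi_{n+1}(g)=\pi_n g\,\varepsilon_n .$$
The poset $D_\infty$ consists of the $\sigma:\prod_n D_n$ with $\pi_n(\sigma_{n+1})=\sigma_n$ for all $n$, ordered pointwise. Put $\pi_{n,\infty}(\sigma):\equiv\sigma_n$.

This is the tower of [dJ23], where $D_0$ is written in the isomorphic form $\sum_{P:\Omega_{\mathcal U_0}}(P\to\mathbf 1)$.

If $D$ has carrier and order in $\mathcal U_1$, then so does $[D\to D]$, because continuity quantifies only over types in $\mathcal U_0$, families in $D$ indexed by them, and elements of $D$. Thus every $D_n$, and hence $D_\infty$, has carrier and order in $\mathcal U_1$.

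**Lemma 3.2.** *The map $\varepsilon_n$ is left adjoint to $\pi_n$.*

*Proof.* It suffices to show $\pi_n\varepsilon_n=\mathrm{id}$ and $\varepsilon_n\pi_n\sqsubseteq\mathrm{id}$. For $n=0$, the first is immediate and the second says $f(\bot)\sqsubseteq f(y)$. Both pass from $n$ to $n+1$, since
$$\pi_{n+1}\varepsilon_{n+1}(f)=\pi_n\varepsilon_n f\,\pi_n\varepsilon_n,\qquad \varepsilon_{n+1}\pi_{n+1}(g)=\varepsilon_n\pi_n\, g\,\varepsilon_n\pi_n.\qquad\square$$

### 3.2 Lower sets and their function spaces

The letters $a,a'$ range over finite sets of natural numbers. We represent $a$ by the number $m(a)=\sum_{k\in a}2^k$, so these sets form a type in $\mathcal U_0$.

**Definition 3.3** ($a\Rightarrow b$). For finite $a$ and $b:\mathbb N$, put
$$(a\Rightarrow b):\equiv 2^{m(a)}(2b+1)-1 .$$

Every number $t$ is uniquely of the form $a\Rightarrow b$, and $0=(\emptyset\Rightarrow0)$. If $t>0$, then $b$ and all members of $a$ are less than $t$, because $t\ge 2b$ and $t\ge m(a)$. We read $a\Rightarrow b$ as "an input containing $a$ yields an output containing $b$".

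**Lemma 3.4.** *There is a $\mathcal U_0$-valued preorder $\preceq$ on $\mathbb N$ such that*
$$(a\Rightarrow b)\preceq(a'\Rightarrow b')\iff b\preceq b'\ \text{ and }\ \forall_{k'\in a'}\exists_{k\in a}\;k'\preceq k. \tag{1}$$

*Proof.* Substituting a preorder $R$ into the right-hand side defines a preorder $R'$, monotonically in $R$. Iterating from equality, which is the least preorder, gives an increasing sequence of preorders. Let $\preceq$ be its union. It satisfies (1), because the finitely many instances of $\preceq$ needed on the right hold at a common stage. $\square$

**Definition 3.5** ($L(A)$, ${\downarrow_A}$, $A^+$). For $A\subseteq\mathbb N$ and $S\subseteq A$, put
$${\downarrow_A}S:\equiv\{s\in A\mid\exists_{t\in S}\;s\preceq t\},\qquad A^+:\equiv\{a\Rightarrow b\mid a\subseteq A,\ b\in A\}.$$
Let $L(A)$ be the poset, under inclusion, of the *lower sets* of $A$, meaning the $x\subseteq A$ with ${\downarrow_A}x=x$.

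**Lemma 3.6.** *The poset $L(A)$ is a $\mathcal U_0$-sup-lattice, and the sets ${\downarrow_A}a$ for finite $a\subseteq A$ form a small compact basis.*

*Proof.* Unions of lower sets are lower sets. For $y:L(A)$, the inclusion ${\downarrow_A}a\subseteq y$ is equivalent to $a\subseteq y$, a proposition in $\mathcal U_0$. A finite set contained in a directed union is contained in some member, by induction on its size, so ${\downarrow_A}a$ is compact. Finally, the finite $a\subseteq y$ are closed under finite unions and cover $y$. Hence the corresponding ${\downarrow_A}a$ are directed with union $y$. $\square$

For $A\subseteq B$, define $r:L(B)\to L(A)$ and $i:L(A)\to L(B)$ by
$$r(y):\equiv y\cap A,\qquad i(x):\equiv{\downarrow_B}x .$$
Both preserve unions. Moreover $i$ is left adjoint to $r$, since $i(x)\subseteq y$ and $x\subseteq r(y)$ are each equivalent to $x\subseteq y$.

**Lemma 3.7** (Function spaces).

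*(i) For every $A\subseteq\mathbb N$, the following map is an order isomorphism:*
$$\gamma_A:[L(A)\to L(A)]\to L(A^+),\qquad \gamma_A(f):\equiv\{(a\Rightarrow b)\in A^+\mid b\in f({\downarrow_A}a)\}.$$
*Its inverse sends $x$ to $y\mapsto x\cdot y$, where $x\cdot y:\equiv\{b\mid\exists_{a\subseteq y}\,(a\Rightarrow b)\in x\}$.*

*(ii) If $A\subseteq B$ and $g:[L(B)\to L(B)]$, then $\gamma_A(r\,g\,i)=\gamma_B(g)\cap A^+$.*

*Proof.* (i) Write ${\downarrow}$ for ${\downarrow_A}$. For members of $A^+$, the right-hand side of (1) says that $b\preceq b'$ and $a'\subseteq{\downarrow}a$.

The set $\gamma_A(f)$ is lower. Indeed, if $(a\Rightarrow b)\preceq(a'\Rightarrow b')\in\gamma_A(f)$ in $A^+$, then $b\preceq b'\in f({\downarrow}a')\subseteq f({\downarrow}a)$, so $b\in f({\downarrow}a)$.

The set $x\cdot y$ is lower in $A$, because $b\preceq b'$ implies $(a\Rightarrow b)\preceq(a\Rightarrow b')$. It is continuous in $y$, because each $a$ is finite.

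Both constructions are monotone, so it remains to see that they are inverse. By Lemma 3.6 and continuity of $f$,
$$\gamma_A(f)\cdot y=\bigcup_{a\subseteq y}f({\downarrow}a)=f(y).$$
In the other direction, for $(a\Rightarrow b)\in A^+$ we have
$$(a\Rightarrow b)\in\gamma_A(x\cdot-)\iff\exists_{a'\subseteq{\downarrow}a}\,(a'\Rightarrow b)\in x\iff(a\Rightarrow b)\in x .$$
The last equivalence holds from left to right because $(a\Rightarrow b)\preceq(a'\Rightarrow b)$, and from right to left by taking $a'=a$.

(ii) For finite $a\subseteq A$ we have $i({\downarrow_A}a)={\downarrow_B}a$. So both sides consist of the $(a\Rightarrow b)\in A^+$ with $b\in g({\downarrow_B}a)$. $\square$

Since $\mathbb N^+=\mathbb N$, part (i) already gives $[L(\mathbb N)\to L(\mathbb N)]\cong L(\mathbb N)$. Applied to smaller sets, the lemma shows that $L(\mathbb N)$ is Scott's limit.

### 3.3 The limit

**Definition 3.8** ($T_n$, $\theta_n$). Put $T_0:\equiv\{0\}$ and $T_{n+1}:\equiv T_n^+$. Define order isomorphisms $\theta_n:D_n\to L(T_n)$ by
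$$\theta_0(P):\equiv\{0\mid P\},\qquad\theta_{n+1}(f):\equiv\gamma_{T_n}(\theta_n f\,\theta_n^{-1}).$$

We have $T_0\subseteq T_1$ because $0=(\emptyset\Rightarrow0)$. As $(-)^+$ is monotone, the $T_n$ increase. They cover $\mathbb N$, since $t\in T_t$ by strong induction and the bounds after Definition 3.3. Write $r_n,i_n$ for the maps $r,i$ of the inclusion $T_n\subseteq T_{n+1}$.

**Proposition 3.9.** *We have $\theta_n\pi_n=r_n\theta_{n+1}$ for all $n$. The map $\sigma\mapsto\bigcup_n\theta_n(\sigma_n)$ is an order isomorphism $D_\infty\cong L(\mathbb N)$, under which $\theta_n\pi_{n,\infty}$ becomes $x\mapsto x\cap T_n$.*

*Proof.* We prove the equation by induction. For $n=0$, it says that $0\in\theta_0(f(\bot))$ if and only if $(\emptyset\Rightarrow0)\in\theta_1(f)$. This is the definition of $\gamma_{T_0}$.

Suppose $\theta_n\pi_n\theta_{n+1}^{-1}=r_n$. Taking left adjoints gives $\theta_{n+1}\varepsilon_n\theta_n^{-1}=i_n$, by Lemma 3.2. For $g:D_{n+2}$, put $\hat g:\equiv\theta_{n+1}g\,\theta_{n+1}^{-1}$. Then Lemma 3.7(ii) gives
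$$\theta_{n+1}(\pi_n g\,\varepsilon_n)=\gamma_{T_n}(r_n\hat g\,i_n)=\gamma_{T_{n+1}}(\hat g)\cap T_{n+1}=r_{n+1}\theta_{n+2}(g),$$
which completes the induction.

So $D_\infty$ is isomorphic to the poset of sequences $x_n:L(T_n)$ with $x_{n+1}\cap T_n=x_n$. The union $x$ of such a sequence satisfies $x\cap T_n=x_n$. It is a lower set of $\mathbb N$, because any two numbers lie in a common $T_n$. Conversely, every $x:L(\mathbb N)$ is the union of the sequence $(x\cap T_n)_n$, which is of this kind. Both passages are monotone. $\square$

**Theorem 3.10.** *The poset $D_\infty$ is a pointed $\mathcal U_0$-dcpo with carrier and order in $\mathcal U_1$. It has two distinct elements and a small compact basis. Each $\pi_{n,\infty}$ is continuous and has a continuous left adjoint $\varepsilon_{n,\infty}$, and Scott's maps*
$$\Phi(\sigma)=\bigsqcup_n\varepsilon_{n,\infty}\,\sigma_{n+1}\,\pi_{n,\infty},\qquad \Psi(f)_{n+1}=\pi_{n,\infty}\,f\,\varepsilon_{n,\infty},\quad\Psi(f)_0=\pi_0(\Psi(f)_1)$$
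*are mutually inverse isomorphisms between $D_\infty$ and $[D_\infty\to D_\infty]$.*

*Proof.* The universes were checked after Definition 3.1. Identify $D_n$ with $L(T_n)$ and $D_\infty$ with $L(\mathbb N)$ by Proposition 3.9. Lemma 3.6 supplies the suprema, the least element and the basis, and $\emptyset\ne\mathbb N$. The maps $\pi_{n,\infty}$ and $\varepsilon_{n,\infty}$ are the $r$ and $i$ of $T_n\subseteq\mathbb N$. Lemma 3.7(i) supplies the isomorphism
$$\gamma_{\mathbb N}:[D_\infty\to D_\infty]\to D_\infty .$$

It remains to recognise Scott's formulas. Lemma 3.7(ii) gives $\gamma_{\mathbb N}(f)\cap T_{n+1}=\gamma_{T_n}(\pi_{n,\infty}f\,\varepsilon_{n,\infty})$, so $\gamma_{\mathbb N}=\Psi$. The $n$th term of $\Phi(x)$ sends $y$ to
$${\downarrow_{\mathbb N}}\{b\mid\exists_{a\subseteq y}\,(a\Rightarrow b)\in x\cap T_{n+1}\}.$$
These sets increase with $n$ and have union $x\cdot y$, so $\Phi=\gamma_{\mathbb N}^{-1}$. $\square$

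### 3.4 Notes

The formulas for $\gamma$ and $x\cdot y$ are those of the graph models of Plotkin and Scott [Plo93, Sco76], and the numerical coding is a variant of Scott's. Their use with lower sets of a preorder, and so the substance of Lemma 3.7(i), is found in Krivine's models [Kri93, Ber00]. Replacing a limit of domains by a union of token sets is the method of Larsen and Winskel [LW91].

We claim neither the model nor its classical identification with $D_\infty$ as new. Our contribution is the short route to the full predicative theorem. We fix one preorder and state the function space lemma for all its subsets, so that Scott's projections become intersections. Uniqueness of adjoints then spares us any computation of the embeddings on tokens.

## 4 The size of complete posets

Fix a universe $\mathcal V$. Carriers and orders may lie in any universes.

### 4.1 Recovering a proposition from a supremum

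The next two definitions are those of [dJ23, §6.2].

**Definition 4.1** ($\delta_{\mathcal V}$-completeness, $\Delta_{x,y}$). A poset $X$ is *$\delta_{\mathcal V}$-complete* if, for all $x\sqsubseteq y$ and $P:\Omega_{\mathcal V}$, the family $\mathbf 1+P\to X$ with value $x$ on the left and $y$ on the right has a supremum. We denote this supremum by $\Delta_{x,y}(P)$. The poset is *locally small* if its order has $\mathcal V$-small values, and *small* if its carrier is $\mathcal V$-small as well.

**Definition 4.2** (Nontriviality, positivity). Write $x\sqsubset y$ if $x\sqsubseteq y$ and, for all $z\sqsupseteq y$ and $P:\Omega_{\mathcal V}$, the equation $\Delta_{x,z}(P)=z$ implies $P$. A $\delta_{\mathcal V}$-complete poset is *nontrivial* if it has specified elements $x\sqsubseteq y$ with $x\neq y$. It is *positive* if it has specified elements $x\sqsubset y$.

Two examples supply all the converses below. Under implication, $\Omega_{\mathcal V}$ and $\Omega_{\mathcal V}^{\neg\neg}$ are locally small $\mathcal V$-sup-lattices, with suprema given by $\exists$ and $\neg\neg\exists$ respectively. Both are nontrivial, as $\mathbf 0\ne\mathbf 1$. The first is positive, because $\mathbf 1$ is its greatest element and $\Delta_{\mathbf 0,\mathbf 1}(P)=P$.

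**Lemma 4.3.** *Let $x\sqsubseteq y$ in a $\delta_{\mathcal V}$-complete poset, let $\Delta:\equiv\Delta_{x,y}$, and let $P:\Omega_{\mathcal V}$.*

*(i) If $x\neq y$, then $\Delta(P)=x$ if and only if $\neg P$.*

*(ii) If $x\sqsubset y$, then $\Delta(P)=y$ if and only if $P$.*

*Proof.* If $P$ holds then $\Delta(P)=y$, and if $\neg P$ holds then $\Delta(P)=x$. This gives both directions of (i) and one direction of (ii). The remaining direction is the definition of $x\sqsubset y$ at $z=y$. $\square$

### 4.2 Resizing and excluded middle

**Theorem 4.4.**

*(i) There is a nontrivial small $\delta_{\mathcal V}$-complete poset if and only if $\Omega_{\mathcal V}^{\neg\neg}$ is $\mathcal V$-small.*

*(ii) There is a positive small $\delta_{\mathcal V}$-complete poset if and only if $\Omega_{\mathcal V}$ is $\mathcal V$-small.*

*The forward implications need only the carrier to be small.*

*Proof.* The two examples give the backward implications. For the forward ones, transfer the order to a small copy of the carrier, so that $X:\mathcal V$. As $X$ is a set, equations in $X$ are propositions in $\mathcal V$. Let $x,y$ be the specified elements and $\Delta:\equiv\Delta_{x,y}$. Define a type $S$ and a map $\tau:X\to S$ by
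$$\text{(i)}\quad S:\equiv\Omega^{\neg\neg}_{\mathcal V},\ \ \tau(z):\equiv(z\neq x);\qquad\qquad\text{(ii)}\quad S:\equiv\Omega_{\mathcal V},\ \ \tau(z):\equiv(z=y).$$
Lemma 4.3 and propositional extensionality give $\tau(\Delta(P))=P$ for every $P:S$. Hence $\Delta$ maps $S$ into the subtype
$$C:\equiv\sum_{z:X}\bigl(\Delta(\tau(z))=z\bigr),$$
which lies in $\mathcal V$. The equation defining $C$ says that $\tau$ is inverse to $\Delta$ on the other side too. Thus $C\simeq S$. $\square$

Excluded middle in $\mathcal V$ asserts $P+\neg P$ for all $P:\Omega_{\mathcal V}$. Weak excluded middle asserts $\neg P+\neg\neg P$.

**Theorem 4.5.**

*(i) There is a nontrivial locally small $\delta_{\mathcal V}$-complete poset with decidable equality if and only if weak excluded middle holds in $\mathcal V$.*

*(ii) There is a positive locally small $\delta_{\mathcal V}$-complete poset with $\neg\neg$-stable equality if and only if there is one with decidable equality, if and only if excluded middle holds in $\mathcal V$.*

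*The logical principles follow even without local smallness.*

*Proof.* (i) By Lemma 4.3(i), deciding $\Delta(P)=x$ decides $\neg P$. Conversely, weak excluded middle makes each element of $\Omega^{\neg\neg}_{\mathcal V}$ equal to $\mathbf 0$ or $\mathbf 1$, so this poset has decidable equality.

(ii) If equality is $\neg\neg$-stable, then so is every $P:\Omega_{\mathcal V}$, by Lemma 4.3(ii). Applying this to $P+\neg P$ gives excluded middle. Excluded middle makes equality in $\Omega_{\mathcal V}$ decidable, and decidable equality is $\neg\neg$-stable. $\square$

**Corollary 4.6.** *Both theorems hold with $\mathcal V$-sup-lattices, $\mathcal V$-bounded complete posets or $\mathcal V$-dcpos in place of $\delta_{\mathcal V}$-complete posets.*

*Proof.* The family in Definition 4.1 is directed and bounded, so all these posets are $\delta_{\mathcal V}$-complete. The two examples belong to all three classes. $\square$

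### 4.3 Unspecified witnesses

A poset is nontrivial or positive *in an unspecified way* if the existence of a suitable pair $x,y$ is given only under truncation. Smallness need not be a proposition without univalence, so we cannot simply choose a pair in Theorem 4.4. For this reason [dJ23] assumes that $\mathcal V$ and $\mathcal V^+$ are univalent. We use all pairs at once instead.

**Theorem 4.7.** *The equivalences of Theorems 4.4 and 4.5 hold, without univalence, for posets that are nontrivial or positive in an unspecified way.*

*Proof.* Only the implications to resizing and to (weak) excluded middle need an argument. Excluded middle and its weak form are propositions, so for them we may remove the truncation.

For resizing, let $X$ be small and $\delta_{\mathcal V}$-complete. We may assume that its carrier and order lie in $\mathcal V$. Put
$$W:\equiv\sum_{x,y:X}(x\sqsubseteq y).$$
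The poset $X^W$ of all functions, ordered pointwise, is small and $\delta_{\mathcal V}$-complete, with $\Delta$ computed pointwise. It contains the specified pair $u\sqsubseteq v$ given by $u(x,y)=x$ and $v(x,y)=y$.

The statements $u\ne v$ and $u\sqsubset v$ are propositions, so in proving them we may take a witness $w=(x,y)$. If $x\ne y$, evaluation at $w$ shows $u\neq v$. Suppose $x\sqsubset y$, and let $z\sqsupseteq v$ satisfy $\Delta_{u,z}(P)=z$. Evaluation at $w$ gives $z(w)\sqsupseteq y$ and $\Delta_{x,z(w)}(P)=z(w)$, so $P$ holds. Hence $u\sqsubset v$. In either case, Theorem 4.4 applies to $X^W$. $\square$

### 4.4 Notes

The map $\Delta$, and the idea of finding a left inverse for it, are due to de Jong and Escardó [dJE21]. Their left inverses use the order, which is where local smallness enters. Comparison with a base point by equality also occurs in their work on injective types [dJE26, Theorem 7.12].

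The thesis obtains smallness from Shulman's splitting of quasi-idempotents. The shorter argument of [dJE21] uses embedded retracts, small maps and a description of fibres from [Shu16]. Our type $C$ is the familiar splitting of an idempotent on a set by its fixed points, and needs none of these. So Theorem 4.4 shortens and strengthens their argument while keeping its central map.

## 5 Conclusion

The two halves combine to show that the universe in Theorem 3.10 is optimal: *the carrier of $D_\infty$ is $\mathcal U_0$-small if and only if $\Omega_{\mathcal U_0}$ is.*

Indeed, $\mathbb N$ is the greatest element of $L(\mathbb N)$ and $\Delta_{\emptyset,\mathbb N}(P)=\{t\mid P\}$. Hence $\emptyset\sqsubset\mathbb N$, and Theorem 4.4(ii) gives the forward implication. Conversely, $L(\mathbb N)$ is a subtype of $\mathbb N\to\Omega_{\mathcal U_0}$ defined by a condition in $\mathcal U_0$, so it is small whenever $\Omega_{\mathcal U_0}$ is.

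The proofs in this paper have not been checked in a proof assistant.
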